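\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{\sc Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\spanof}{span}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Betti Numbers of Quadratic Sets by Dimension Reduction]
{Computing the Top Betti Numbers of Sets Defined by Quadratic
Inequalities by Reduction to Few Variables}
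\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu proved that the top $\ell$ Betti numbers of a set $S\subset\R^k$
defined by $s$ quadratic inequalities can be computed with complexity
$\sum_{i=0}^{\ell+2}\binom{s}{i}k^{2^{O(\min(\ell,s))}}$.
We give a shorter proof, with the same bounds, over any real closed field
$\R$. We show that each of these Betti numbers can be read off from one
explicit semi-algebraic set in $O(\min(\ell,s))$ variables, defined by
polynomials of degree $k^{O(1)}$. Ordinary cylindrical decomposition then
applies. The reduction rests on the fact that a symmetric matrix
compressed to a Krylov subspace has no multiple eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $\D$ be an ordered domain contained in a real closed field $\R$. For a
semi-algebraic set $S\subset\R^k$ we write $b_i(S)=\dim H_i(S,\Q)$.
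Cylindrical algebraic decomposition computes these numbers at a cost
doubly exponential in $k$ \cite{Collins,SS}. Sets defined by quadratic
inequalities behave much better. For a fixed number of quadratic
constraints, Barvinok gave a polynomial time feasibility test \cite{Bar93}
and a polynomial bound on the Betti numbers \cite{Bar97}, and Grigoriev
and Pasechnik showed how to sample all connected components in polynomial
time \cite{GP}. For arbitrarily many constraints, Basu bounded the top few
Betti numbers by a polynomial \cite{B03a}, and then proved the following
result \cite{B08}. As in that paper, the complexity of an algorithm is the
number of arithmetic operations and comparisons it performs in $\D$.

\medskip
\noindent{\bf Main Result} (Basu){\bf :}
{\em Let $1\le\ell\le k$. There is an algorithm which, given
$P_1,\ldots,P_s\in\D[X_1,\ldots,X_k]$ of degree at most $2$, computes
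$b_{k-1}(S),\ldots,b_{k-\ell}(S)$ for
$S=\{x\in\R^k\mid P_1(x)\le0,\ldots,P_s(x)\le0\}$, with complexity
\begin{equation}
\label{eqn:complexity}
\sum_{i=0}^{\ell+2}\binom{s}{i}k^{2^{O(\min(\ell,s))}}.
\end{equation}
If $\D=\Z$ and the coefficients have bitsize at most $\tau$, then all
integers in the computation have bitsize at most
$\tau(sk)^{2^{O(\min(\ell,s))}}$.}
\medskip

In particular, all the Betti numbers can be computed with complexity
$k^{2^{O(s)}}$. (In such bounds $k$ stands for $\max(k,2)$.)

The purpose of this paper is to give a simpler proof. The proof in
\cite{B08}, and its adaptation to partly quadratic systems by Basu,
Pasechnik and Roy \cite{BPaR}, are the only earlier ones known to us. Both
construct by hand a cell complex whose dimension can exceed $k$ but which
has few cells. They triangulate the space of combinations of the forms so
that each simplex carries a continuous basis of eigenvectors. They then
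thicken the simplices by a hierarchy of infinitesimals, extend the bases
to the thickenings, refine the resulting flags wherever thickenings
overlap, triangulate again, and identify the homotopy type by a sequence
of limits.

We need none of these steps. We remove all but $O(\min(\ell,s))$ variables
by linear algebra, at the price of a shift in cohomological degree
(Theorem~\ref{the:reduction}). The only cells we use are those of
cylindrical decompositions in the remaining variables.

This reduction is, as far as we know, new. Several of its ingredients are
not. The set $B$ of Section~\ref{sec:quadratic} and the description of its
fibres go back to Agrachev \cite{Agrachev}, and the regularization by a
positive definite form appears in \cite{AL}. Treating $\ell+2$
inequalities at a time, and the homogenization in
Section~\ref{sec:general}, come from \cite{B08}. Lemma~\ref{lem:krylov} is
modelled on the deformation which Grigoriev and Pasechnik \cite{GP} use to
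bound coranks, and thereby to describe sets of critical points in few
variables. Lemma~\ref{lem:eigen} is the classical fact behind the Lanczos
method \cite{Lanczos}. That a non-degenerate quadratic summand only shifts
cohomology is familiar from Morse theory. Finally,
Proposition~\ref{prop:glue} is a standard homotopy colimit argument
\cite{BK}, used to decompose small subfamilies separately in the spirit of
\cite{B03b}.

\begin{remark}
\label{rem:rank}
Like the algorithm of \cite{B08}, ours ends by computing the ranks of
integer matrices whose order is bounded by \eqref{eqn:complexity}. Their
entries are $0$ and $\pm1$, so this step is combinatorial and needs no
arithmetic in $\D$. Here, as in the analysis in \cite{B08} (see also
\cite{B03b}), the bound \eqref{eqn:complexity} counts the operations which
produce the matrices. If Gaussian elimination is charged as well, the
total is at most the cube of \eqref{eqn:complexity}. This is still
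polynomial for fixed $\ell$, and still $k^{2^{O(s)}}$ for $\ell=k$. The
bound on bitsizes includes this last step.
\end{remark}

\section{Brief Outline}
\label{sec:outline}
We first treat quadratic forms on the unit sphere $\Sphere^k$. By duality,
$b_{k-i}$ is determined by the cohomology group with compact supports
$H^i_c(B)$, where
\[
B=\{(\omega,x)\in\Omega\times\re^{k+1}\mid Q_\omega(x)\ge0\}.
\]
Here $\Omega$ is a polyhedron of dimension $d\le\min(\ell+1,s)$, and
$Q_\omega$ is a convex combination of the slightly perturbed forms, with
matrix $A_\omega$.

The fibre of $B$ over $\omega$ has cohomology in one degree only, namely
the number of non-negative eigenvalues of $A_\omega$. So $H_c^i(B)$
depends only on the part of $\Omega$ where this number is within $O(d)$ of
$i$. On that part all but $O(d)$ eigenvalues have a fixed sign, and one
would like to split off their eigenvectors. But eigenvalues collide, and
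eigenvectors cannot be chosen continuously.

We therefore restrict $Q_\omega$ to the Krylov subspace spanned by
$v,A_\omega v,\ldots,A_\omega^{k-d}v$, for a fixed vector $v$. Because of
the perturbation, this subspace has codimension $d$ for every $\omega$. The
eigenvalues of the restricted form never collide, and its eigenvectors are
given by one continuous formula on all of $\Omega$. We split off all but
$O(d)$ of them, and $O(d)$ variables remain.

Sections~\ref{sec:top} and \ref{sec:alg} state the classical facts that we
use. Section~\ref{sec:quadratic} introduces $B$, and
Section~\ref{sec:reduction} contains the reduction. The algorithm is given
in Section~\ref{sec:forms} for forms, and in Section~\ref{sec:general} in
general.

\section{Topological Preliminaries}
\label{sec:top}
We work over $\re$, which suffices by Section~\ref{subsec:parameters}. All
spaces are locally compact semi-algebraic sets, and all coefficients are
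rational.

\subsection{Cohomology with Compact Supports}
Our reference is \cite{Bredon}. The groups $H^*_c$ are invariant under
proper homotopy equivalence, and
$H_c^i(Y\times\re^a)\cong H_c^{i-a}(Y)$. An open subset $U\subset B$ gives
an exact sequence
\begin{equation}
\label{eqn:les}
H_c^{i-1}(B\setminus U)\to H_c^i(U)\to H_c^i(B)\to H_c^i(B\setminus U).
\end{equation}
For open $U\subset\re^{k+1}$ and $0\le i\le k$, Alexander duality gives
\begin{equation}
\label{eqn:alexander}
H_c^i(\re^{k+1}\setminus U)\cong\tilde H_{k-i}(U),
\end{equation}
where $\tilde H$ is reduced homology and $\tilde H_0(\emptyset)=0$.

A map $f:B\to Z$ with fibres $B_z$ has a Leray spectral sequence
$H_c^p(Z,R^qf_!\Q)\Rightarrow H_c^{p+q}(B)$, in which the sheaf
$R^qf_!\Q$ has stalks $H^q_c(B_z)$. We use only three immediate
consequences.

\begin{proposition}
\label{prop:leray}
Let $f:B\to Z$ be continuous and semi-algebraic.
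\begin{enumerate}
\item If $f$ is proper and onto, and $\tilde H^q(B_z)=0$ for all $z$ and
all $q\le\ell$, then $H_c^i(Z)\cong H^i_c(B)$ for $i\le\ell$.
\item If $\dim Z\le d$, and $H_c^q(B_z)=0$ for all $z$ and
$i-d\le q\le i$, then $H_c^i(B)=0$.
\item If $B'\subset B$ is closed, and each restriction
$H_c^*(B_z)\to H_c^*(B'_z)$ is an isomorphism, then
$H_c^*(B)\cong H_c^*(B')$.
\end{enumerate}
\end{proposition}

\subsection{Regular Cell Complexes}
\label{subsec:cells}
Let $\cK$ be a finite regular cell complex, and $W$ a locally closed union
of its open cells. We write $C_\bullet(W,\cK)$ for the cellular chain
complex of the pair of subcomplexes
$(\overline W,\overline W\setminus W)$. The cells in $W$ form a basis of
it, and its homology is dual to $H_c^*(W)$.

Suppose that $\cK'$ {\em refines} $\cK$, meaning that every cell of $\cK$
is a union of cells of $\cK'$. Suppose also that $W$ is closed in a
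locally closed union $W'$ of cells of $\cK'$. Subdivision of oriented
cells defines a chain map
\begin{equation}
\label{eqn:subdivision}
C_\bullet(W,\cK)\longrightarrow C_\bullet(W',\cK'),
\end{equation}
which is a quasi-isomorphism if $W=W'$. These maps are compatible with
composition.

The boundary maps and the maps \eqref{eqn:subdivision} have entries
$0,\pm1$. They are computed from the face and inclusion relations between
cells by induction on dimension (see \cite[Chapter IX]{Massey}). Namely,
$\partial c$ is a fundamental cycle of the boundary sphere of $c$, and the
image of $c$ is the unique chain in $\overline c$ whose boundary is the
image of $\partial c$.

\subsection{Semi-algebraic Triviality}
\label{subsec:hardt}
We use two standard consequences of Hardt's triviality theorem
\cite[\S9.3]{BCR}. If $f\ge0$ is a continuous semi-algebraic function on a
compact set, then $\{f<\eps\}$ has the homology of $\{f=0\}$ for all small
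$\eps>0$. A semi-algebraic set has the homology of its intersection with
any sufficiently large closed ball about the origin.

\section{Algorithmic Preliminaries}
\label{sec:alg}
\subsection{Small Parameters and the Ground Field}
\label{subsec:parameters}
Our constructions involve positive real {\em parameters}
$\zeta_1,\zeta_2,\ldots$, each sufficiently small in terms of the input
and of its predecessors. Any given non-zero polynomial is non-zero at such
a point, and has the sign of its lexicographically dominant term. So the
algorithm never needs the values of the parameters. It computes in
$\D[\zeta]$ and decides signs by this rule.

It is enough to prove correctness for $\R=\re$. Indeed, fix $k,s,\ell$.
The inputs on which the algorithm returns a given answer are described by
a formula over $\Z$ which does not depend on $\R$. By Hardt's theorem over
the real algebraic numbers, the inputs with given Betti numbers are also
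described by a formula independent of $\R$. Correctness is therefore a
first order sentence, and the Tarski--Seidenberg principle applies.

\subsection{Cylindrical Decomposition in Generic Coordinates}
Let $\cA$ be a finite set of polynomials in $z_1,\ldots,z_r$. Let
$\eta_{jp}$, $1\le p<j\le r$, be new parameters, placed after all the
others. Start with $\cA$ as the current family, and do the following for
$j=r,\ldots,1$, discarding zero polynomials.
\begin{itemize}
\item Change coordinates everywhere by $z_p\mapsto z_p+\eta_{jp}z_j$,
$p<j$. The leading coefficients in $z_j$ of the current family become
non-zero constants.
\item Close the current family under $\partial/\partial z_j$.
\item Take as the next family the principal subresultant coefficients,
with respect to $z_j$, of all pairs of its members.
\end{itemize}
The union $\cA^*$ of these families is a stratifying family in the sense
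of \cite[\S9.1]{BCR}. The following is classical.

\begin{theorem}
\label{the:cad}
Let $\cA$ consist of $c$ polynomials of degree at most $\delta$, where
$\delta\ge2$.
\begin{enumerate}
\item The non-empty realizations of sign conditions on $\cA^*$ are the
cells of a cylindrical decomposition of $\re^r$. The closure of a cell is
obtained by relaxing its strict inequalities.
\item The bounded cells form a regular cell complex $\cK(\cA)$.
\item These cells and their sign conditions can be listed with
$(c\delta)^{2^{O(r)}}$ operations in the ring of coefficients. During the
computation, bitsizes and degrees in the parameters grow by at most a
factor $(c\delta)^{2^{O(r)}}$.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S9.1]{BCR}. For (2) see \cite[Theorem 2]{SS} and also
\cite{DLS}; the decomposition is well-based because the leading
coefficients are constant. For (3) see \cite{Collins} and
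\cite[Chapter 11]{BPR}.

We shall have $O(r^2)$ parameters, occurring in $\cA$ with degree at most
$\delta$. The bound in (3) then also holds for the number of operations in
$\D$, since $r^2 2^{O(r)}=2^{O(r)}$. We use the same $\eta_{jp}$ for all
families. Thus $\cA\subset\cA'$ implies $\cA^*\subset(\cA')^*$, so that
$\cK(\cA')$ refines $\cK(\cA)$. By (1), both face relations and inclusions
of cells are read off from the sign conditions.

\section{Topology of Sets Defined by Quadratic Forms}
\label{sec:quadratic}
Until Section~\ref{sec:general}, $P_1,\ldots,P_s$ are quadratic forms on
$\re^{k+1}$, with symmetric matrices $M_1,\ldots,M_s$, and
\[
S=\{x\in\Sphere^k\mid P_1(x)\le0,\ldots,P_s(x)\le0\}.
\]
We assume $s\ge2$ and $1\le\ell\le k$, and put
\[
n=k+1,\qquad d=\min(\ell+1,s-1),\qquad m=n-d\ge0.
\]
A {\em face} is a non-empty set $F\subset\{1,\ldots,s\}$ with
$\#F\le d+1$. Let $\Omega_F\subset\re^s$ be the convex hull of the
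standard basis vectors indexed by $F$. The union
$\Omega=\bigcup_F\Omega_F$ is the $d$-skeleton of a simplex.

Let $\eps$ be a parameter. For $1\le\alpha\le s$ and $\omega\in\Omega$ put
\[
\Lambda_\alpha=\diag(2^{\alpha},2^{2\alpha},\ldots,2^{n\alpha}),\qquad
A_\alpha=M_\alpha-\eps\Lambda_\alpha,\qquad
A_\omega=\sum_\alpha\omega_\alpha A_\alpha.
\]
Let $Q_\alpha$ and $Q_\omega$ be the quadratic forms of $A_\alpha$ and
$A_\omega$, and let
\[
B=\{(\omega,x)\in\Omega\times\re^n\mid Q_\omega(x)\ge0\}.
\]

\begin{proposition}
\label{prop:duality}
For $0\le i\le\ell$ we have $\tilde H_{k-i}(S)\cong H_c^i(B)$.
\end{proposition}

\begin{proof}
Let $U\subset\re^n$ be the open cone on which all the $Q_\alpha$ are
negative. Then $U\cap\Sphere^k=\{f<\eps\}$ and $S=\{f=0\}$, where
$f(x)=\max(0,\max_\alpha P_\alpha(x)/\langle\Lambda_\alpha x,x\rangle)$.
By Section~\ref{subsec:hardt} and \eqref{eqn:alexander},
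$\tilde H_{k-i}(S)\cong H_c^i(\re^n\setminus U)$.

The projection $(\omega,x)\mapsto x$ maps $B$ properly onto
$\re^n\setminus U$. Fix $x\notin U$ and let
$I=\{\alpha\mid Q_\alpha(x)\ge0\}$. Each $\omega$ in the fibre over $x$
has a non-zero coordinate in $I$. Shrinking the coordinates outside $I$ to
zero, and normalizing, retracts the fibre within itself onto the
$d$-skeleton of the simplex on $I$. If $d=s-1$ this is a simplex, and
otherwise $d=\ell+1$. In both cases its reduced cohomology vanishes in
degrees at most $\ell$. Apply Proposition~\ref{prop:leray}(1).
\end{proof}

\begin{lemma}
\label{lem:cone}
Let $Q$ be a quadratic form on a $Q$-orthogonal sum $L\oplus L'$, which is
non-negative on $L$ and negative definite on $L'$. Then
$L\hookrightarrow\{Q\ge0\}$ is a proper homotopy equivalence.
\end{lemma}

\begin{proof}
The homotopy $x+x'\mapsto x+tx'$, $0\le t\le1$, preserves $\{Q\ge0\}$. It
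is proper because $|x'|\le\mathrm{const}\cdot|x|$ on this set.
\end{proof}

Let $\nu(\omega)$ be the number of non-negative eigenvalues of $A_\omega$.
By the lemma, the fibre $B_\omega$ of $B$ over $\omega$ satisfies
\begin{equation}
\label{eqn:fibre}
H_c^q(B_\omega)=0\quad\text{for }q\ne\nu(\omega).
\end{equation}

\section{Reducing the Number of Variables}
\label{sec:reduction}
\subsection{Krylov Subspaces}
Let $v=(1,\ldots,1)\in\re^n$. The matrices $\Lambda_\alpha$ were chosen
for the sake of the next lemma.

\begin{lemma}
\label{lem:krylov}
For all but finitely many $\eps$, and hence for all small $\eps>0$, the
vectors $v,A_\omega v,\ldots,A_\omega^{m-1}v$ are linearly independent for
every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Consider the points $([t_0:t_1],[\omega])$ of
$\mathbb{P}^1(\mathbb{C})\times\mathbb{P}^{s-1}(\mathbb{C})$ such that
$\omega$ has at most $d+1$ non-zero coordinates and
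$v,Av,\ldots,A^{m-1}v$ are dependent, where
$A=\sum\omega_\alpha(t_0M_\alpha+t_1\Lambda_\alpha)$. They form a Zariski
closed set, so its image in $\mathbb{P}^1(\mathbb{C})$ is Zariski closed.
It suffices to show that the image omits $[0:1]$, for then it is finite.

At $[0:1]$ the matrix $A$ is diagonal, with entries
$\varphi(j)=\sum_\alpha\omega_\alpha2^{\alpha j}$, $1\le j\le n$. By
Vandermonde's determinant, we need $\varphi$ to take at least $m$ values.
Let $\alpha_1>\cdots>\alpha_h$ be the support of $\omega$. We show that
$\varphi$ takes at least $n-h+1\ge m$ values.

If not, there are indices $j_1<\cdots<j_h$, and indices $j'_q>j_q$, with
$\varphi(j_q)=\varphi(j_q')$ for each $q$. Then
\[
\det\bigl(2^{\alpha_pj_q}-2^{\alpha_pj'_q}\bigr)_{1\le p,q\le h}=0.
\]
Expand this determinant as a signed sum of powers of $2$. By the
rearrangement inequality, the least exponent is $\sum_p\alpha_pj_p$, and
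it occurs exactly once. Such a sum is not zero, a contradiction.
\end{proof}

Let $K_\omega$ be the span of these $m$ vectors. Let $J_\omega$ be the
operator on $K_\omega$ given by $A_\omega$ followed by orthogonal
projection to $K_\omega$. It is the symmetric operator of the form
$Q_\omega|_{K_\omega}$. Its eigenvalues
$\mu_1(\omega)\ge\cdots\ge\mu_m(\omega)$ are the roots of
\begin{equation}
\label{eqn:chi}
\chi(\omega,T)=
\det\bigl(\langle A_\omega^pv,(T-A_\omega)A_\omega^qv\rangle\bigr)_{0\le p,q<m}.
\end{equation}
The leading coefficient of $\chi$ is a positive Gram determinant, so the
$\mu_j$ are continuous. By induction on the degree,
\begin{equation}
\label{eqn:poly}
f(J_\omega)v=f(A_\omega)v\quad\text{for every polynomial $f$ of degree
less than $m$.}
\end{equation}

\begin{lemma}
\label{lem:eigen}
We have $\mu_1>\cdots>\mu_m$ on all of $\Omega$. The vectors
\[
u_j(\omega)=\prod_{p\ne j}\bigl(A_\omega-\mu_p(\omega)\bigr)\,v,
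\qquad 1\le j\le m,
\]
depend continuously on $\omega$ and form a $Q_\omega$-orthogonal basis of
$K_\omega$, with $J_\omega u_j=\mu_ju_j$ and
$Q_\omega(u_j)=\mu_j|u_j|^2$.
\end{lemma}

\begin{proof}
By \eqref{eqn:poly} and Lemma~\ref{lem:krylov}, $f(J_\omega)v\ne0$ for
every non-zero $f$ of degree less than $m$. So the minimal polynomial of
the diagonalizable operator $J_\omega$ has degree $m$, and the eigenvalues
are distinct. For the same reason $u_j\neq0$, while
$(J_\omega-\mu_j)u_j=\prod_p(J_\omega-\mu_p)v=0$. Eigenvectors of
$J_\omega$ with distinct eigenvalues are $Q_\omega$-orthogonal.
\end{proof}

\subsection{Splitting off a Non-degenerate Form}
\label{subsec:split}
Fix $i$ with $0\le i\le\ell$, and put
\[
a=\max(0,i-2d-2),\qquad b=\min(i,m).
\]
Then $0\le a\le b\le m$ and $b-a\le2d+2$. With the conventions
$\mu_0=+\infty$ and $\mu_{m+1}=-\infty$, let
\[
Z=\{\omega\in\Omega\mid\mu_a(\omega)>0>\mu_{b+1}(\omega)\},
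\]
an open subset of $\Omega$. For $\omega\in Z$, the form $Q_\omega$ is
positive definite on $N^+_\omega=\spanof(u_1,\ldots,u_a)$ and negative
definite on $N^-_\omega=\spanof(u_{b+1},\ldots,u_m)$. Let $E_\omega$ be
the $Q_\omega$-orthogonal complement of their sum in $\re^n$. We obtain a
$Q_\omega$-orthogonal decomposition, continuous in $\omega\in Z$,
\begin{equation}
\label{eqn:split}
\re^n=N^+_\omega\oplus N^-_\omega\oplus E_\omega,\qquad
\dim E_\omega=d+b-a\le3d+2.
\end{equation}
Define
\[
Y=\{(\omega,x)\mid\omega\in Z,\ x\in E_\omega,\ Q_\omega(x)\ge0\}.
\]

\begin{theorem}
\label{the:reduction}
$H_c^i(B)\cong H_c^{i-a}(Y)$.
\end{theorem}

\begin{proof}
Let $B_Z$ be the part of $B$ over $Z$. We first show that
$H_c^i(B)\cong H^i_c(B_Z)$. For $\omega\notin Z$ there are two
possibilities.
\begin{itemize}
\item $\mu_{b+1}\ge0$. Then $b=i<m$, and $Q_\omega$ is non-negative on
$\spanof(u_1,\ldots,u_{i+1})$. Hence $\nu(\omega)\ge i+1$.
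\item $\mu_a\le0$. Then $a=i-2d-2>0$, and $Q_\omega$ is negative definite
on $\spanof(u_{a+1},\ldots,u_m)$. Hence $\nu(\omega)\le n-(m-a)=i-d-2$.
\end{itemize}
By \eqref{eqn:fibre}, $H_c^q(B_\omega)=0$ for $i-d-1\le q\le i$ in both
cases. By Proposition~\ref{prop:leray}(2), $H_c^*(B\setminus B_Z)$
vanishes in degrees $i-1$ and $i$. The claim follows from
\eqref{eqn:les}.

Now let
\[
B'=\{(\omega,x^++x)\mid x^+\in N_\omega^+,\ (\omega,x)\in Y\}.
\]
By \eqref{eqn:split} this is a closed subset of $B_Z$, and the basis
$u_1,\ldots,u_a$ identifies it with $Y\times\re^a$. Fix $\omega\in Z$, and
diagonalize $Q_\omega$ on $E_\omega$ to write $E_\omega=L\oplus L'$ as in
Lemma~\ref{lem:cone}. Consider the inclusions
\[
N_\omega^+\oplus L\ \subset\ B'_\omega\ \subset\ B_\omega.
\]
The first is a proper homotopy equivalence, by Lemma~\ref{lem:cone}
applied to $E_\omega$. So is the composite, by the same lemma applied to
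$(N_\omega^+\oplus L)\oplus(N_\omega^-\oplus L')$. Hence the second induces
an isomorphism on $H_c^*$, and Proposition~\ref{prop:leray}(3) gives
$H_c^i(B_Z)\cong H_c^i(B')\cong H_c^{i-a}(Y)$.
\end{proof}

\subsection{Equations in Few Variables}
The space $E_\omega$ can be described using only the $b-a$ middle
eigenvalues. Let $g(T)=\prod_{a<j\le b}(T-\mu_j(\omega))$. By
\eqref{eqn:poly}, the vectors $A_\omega^pg(A_\omega)v$ with
$0\le p<m-b+a$ lie in the image of $g(J_\omega)$, which is
$N_\omega^+\oplus N_\omega^-$. They are independent by
Lemma~\ref{lem:krylov}, so they form a basis of this space. Therefore
\begin{equation}
\label{eqn:E}
E_\omega=\ker G_\omega,\quad\text{where $G_\omega$ has the rows }
\bigl(A_\omega^pg(A_\omega)v\bigr)^{\top},\ 1\le p\le m-b+a.
\end{equation}

\begin{proposition}
\label{prop:equations}
There is a homeomorphism of $Y$ onto a bounded set $W\subset\re^r$, with
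$r\le8d+7$, which has the following property. For each face $F$, the part
$W_F$ of $W$ lying over $\Omega_F$ is determined by the signs of
$k^{O(1)}$ polynomials, of degree $k^{O(1)}$ in the variables and in
$O(d)$ parameters. These polynomials can be computed from the $A_\alpha$,
$\alpha\in F$, with complexity $k^{O(d)}$. If $\D=\Z$, their coefficients
have bitsize $(\tau+s)k^{O(1)}$.
\end{proposition}

\begin{proof}
Put
$\iota(\omega)=\sum_\alpha\omega_\alpha(1,\alpha,\ldots,\alpha^{2d+1})$.
Any $2d+2$ of the vectors $(1,\alpha,\ldots,\alpha^{2d+1})$ are
independent, so $\iota$ embeds $\Omega$ in $\re^{2d+2}$.

Let $\theta_1,\ldots,\theta_{4d+3}$ be parameters placed after $\eps$, and
let $V$ be the matrix with rows $(1,\theta_p,\ldots,\theta_p^{n-1})$. We
claim that $V$ is injective on $E_\omega$ for every $\omega\in Z$. By
\eqref{eqn:split}, the pairs $(\omega,x)$ with $0\ne x\in E_\omega$ form a
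semi-algebraic set of dimension at most $4d+2$. For each pair, only
finitely many $\theta\in\re^{4d+3}$ satisfy $Vx=0$, because every
$\theta_p$ must be a root of the polynomial with coefficient vector $x$.
So the exceptional $\theta$ form a set of dimension at most $4d+2$. It
lies in the zero set of a non-zero polynomial, and the claim follows.

Thus the matrix $\Gamma$ formed by the rows of $G_\omega$ and of $V$ is
injective. For $y\in\re^{4d+3}$ put
\[
\Delta=\det(\Gamma^\top\Gamma)>0,\qquad
\xi=\adj(\Gamma^\top\Gamma)\,\Gamma^\top\binom{0}{y}.
\]
There is an $x\in E_\omega$ with $Vx=y$ if and only if
$\Gamma\xi=\Delta\binom0y$, and in that case $x=\xi/\Delta$. Hence
\[
(\omega,x)\longmapsto(z,t,y)=
\bigl(\iota(\omega),\ (\mu_j(\omega))_{a<j\le b},\ Vx\bigr)
\]
is an embedding of $Y$. Let $W$ be the part of its image where $|y|<1$.
This set is bounded. Since the image is a cone in $y$, the map
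$y\mapsto y/(1+|y|)$ takes it homeomorphically onto $W$.

Fix a face $F$. Using a left inverse of $\iota$ on $\re^F$, write $\omega$
as a linear function of $z$ with rational coefficients. Form $\Gamma$ with
$t_j$ in place of $\mu_j(\omega)$. Then $W_F$ is defined by the
conditions
\begin{enumerate}
\item $\omega\in\Omega_F$ and $\iota(\omega)=z$;
\item $\omega\in Z$, and $t_j=\mu_j(\omega)$ for $a<j\le b$;
\item $\Gamma\xi=\Delta\binom0y$, \ $Q_\omega(\xi)\ge0$, and $|y|^2<1$.
\end{enumerate}
When (1) holds, all roots of $\chi(\omega,T)$ are real. By Descartes'
rule, the number of roots exceeding a given number is then the number of
sign changes of $\chi,\partial_T\chi,\ldots,\partial_T^m\chi$ at that
number. So (2) is decided by the signs of these polynomials at $T=0$ and
at the $T=t_j$.

We clear the rational denominators. All the polynomials are obtained by
$k^{O(1)}$ products and determinants of matrices of order $O(k)$. The
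entries are polynomials of degree $k^{O(1)}$ in $O(d)$ variables and
parameters, and so have $k^{O(d)}$ terms. The entries of the
$\Lambda_\alpha$ have bitsize $O(sk)$. The stated bounds follow.
\end{proof}

\section{The Algorithm for Quadratic Forms}
\label{sec:forms}
When $s\le\ell+2$, a single cylindrical decomposition now computes
$H_c^*(W)$ with complexity $k^{2^{O(s)}}$. To obtain the stated dependence
on $s$ in general, we decompose the sets $W_F$ separately.

Let $\cA_F$ consist of the polynomials given by
Proposition~\ref{prop:equations} for all faces $F'\subset F$, and put
$C_\bullet(F)=C_\bullet(W_F,\cK(\cA_F))$. For $F'\subset F$, the set
$W_{F'}$ is closed in $W_F$ and $\cA_{F'}\subset\cA_F$. So
\eqref{eqn:subdivision} gives a chain map $C_\bullet(F')\to C_\bullet(F)$.
Define a double complex by
\[
\cD_{p,q}=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_p}C_q(F_0).
\]
The vertical differential is $(-1)^p$ times the cellular boundary. The
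horizontal differential is $\sum_j(-1)^j\delta_j$, where $\delta_j$ deletes
$F_j$ from the chain of faces. On the summand it acts as the map
$C_q(F_0)\to C_q(F_1)$ if $j=0$, and as the identity otherwise.

\begin{proposition}
\label{prop:glue}
For every $j$, $\dim H_j(\Tot\cD)=\dim H_c^j(W)$.
\end{proposition}

\begin{proof}
The complex $\cK=\cK(\bigcup_F\cA_F)$, which we never compute, refines
every $\cK(\cA_F)$. Define $\cD'$ like $\cD$, with $C_\bullet(W_F,\cK)$ in
place of $C_\bullet(F)$. Subdivision gives a map $\cD\to\cD'$ which is a
quasi-isomorphism on each column, and hence on total complexes.

The $q$-th row of $\cD'$ is a direct sum over the $q$-cells $c$ of $\cK$
contained in $W$. The summand of $c$ is the simplicial chain complex of
the order complex of the poset $\{F\mid c\subset W_F\}$. This poset has a
least element, namely the support of $\omega$ at any point of $c$. Its
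order complex is therefore a cone. So the rows of $\cD'$ resolve
$C_\bullet(W,\cK)$, and $\Tot\cD'$ has the homology of
$C_\bullet(W,\cK)$.
\end{proof}

\begin{algorithm}[Top Betti numbers: quadratic forms]
\label{alg:forms}
\mbox{}

\noindent{\sc Input.} Quadratic forms $P_1,\ldots,P_s$ in $k+1$ variables,
with $s\ge2$, and an integer $1\le\ell\le k$.

\noindent{\sc Output.} The numbers $\dim\tilde H_{k-i}(S)$ for
$0\le i\le\ell$, where $S\subset\Sphere^k$ is as in
Section~\ref{sec:quadratic}.

\noindent{\sc Procedure.} Compute the matrices $A_\alpha$. Then, for each
$i=0,\ldots,\ell$:
\begin{description}
\item[Step 1] Compute $\cA_F$ for every face $F$, by
Proposition~\ref{prop:equations}.
\item[Step 2] Compute each $\cK(\cA_F)$ by Theorem~\ref{the:cad}. From the
sign conditions, obtain the complexes $C_\bullet(F)$ and the maps between
them.
\item[Step 3] Output $\dim H_{i-a}(\Tot\cD)$, where $a=\max(0,i-2d-2)$.
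\end{description}
\end{algorithm}

\medskip
\noindent{\sc Complexity Analysis:}
The $A_\alpha$ cost $O(sk^2)$ operations. There are at most
$\sum_{j\le\ell+2}\binom sj$ faces, and at most $k+1$ values of $i$. Each
$\cA_F$ has at most $2^{d+1}k^{O(1)}$ members, of degree $k^{O(1)}$ in
$O(d)$ variables, and there are $O(d^2)$ parameters in all. By
Theorem~\ref{the:cad}, Steps 1 and 2 cost $k^{2^{O(d)}}$ operations for
each face, and involve bitsizes at most $(\tau+s)k^{2^{O(d)}}$. Since
$d\le\min(\ell+1,s)$, the total is bounded by \eqref{eqn:complexity}.

Each face is the largest member of at most $(d+1)^{d+1}$ chains of faces.
So the order $\kappa$ of the matrices in Step 3, and the number of their
non-zero entries, are also bounded by \eqref{eqn:complexity}. The entries
are $0,\pm1$. Fraction-free Gaussian elimination finds the ranks in
$O(\kappa^3)$ integer operations (see Remark~\ref{rem:rank}). It works with
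minors, whose bitsize is $O(\kappa\log\kappa)\le(sk)^{2^{O(d)}}$.
\qed

\medskip
\noindent{\sc Proof of Correctness:}
By Proposition~\ref{prop:duality}, Theorem~\ref{the:reduction}, and
Propositions~\ref{prop:equations} and \ref{prop:glue}, the spaces
\[
\tilde H_{k-i}(S),\quad H_c^i(B),\quad H_c^{i-a}(Y),\quad
H_c^{i-a}(W),\quad H_{i-a}(\Tot\cD)
\]
all have the same dimension.
\qed

\section{The General Case}
\label{sec:general}
We return to the polynomials $P_1,\ldots,P_s$ and the set $S$ of the Main
Result. Let $\rho$ be a parameter placed before all the others, and put
$P_{s+1}=\rho(X_1^2+\cdots+X_k^2)-1$. Let
$P_\alpha^h=X_0^2P_\alpha(X_1/X_0,\ldots,X_k/X_0)$, and let
$S^h\subset\Sphere^k$ be defined by $P^h_1\le0,\ldots,P^h_{s+1}\le0$.

\begin{proposition}
\label{prop:affine}
For all $j\ge0$, $b_j(S)=\lceil\frac12\dim\tilde H_j(S^h)\rceil$.
\end{proposition}

\begin{proof}
The inequality $P_{s+1}^h\le0$ excludes the equator $X_0=0$. Central
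projection therefore identifies $S^h$ with two disjoint copies of
$S\cap\{P_{s+1}\le0\}$. By Section~\ref{subsec:hardt},
$b_j(S^h)=2b_j(S)$. Passing to reduced homology lowers this number by at
most one.
\end{proof}

\begin{algorithm}[Top Betti numbers: the general case]
\label{alg:general}
\mbox{}

\noindent{\sc Input.} Polynomials $P_1,\ldots,P_s\in\D[X_1,\ldots,X_k]$ of
degree at most $2$, and an integer $1\le\ell\le k$.

\noindent{\sc Output.} $b_{k-1}(S),\ldots,b_{k-\ell}(S)$.

\noindent{\sc Procedure.}
\begin{description}
\item[Step 1] Run Algorithm~\ref{alg:forms} on $P_1^h,\ldots,P_{s+1}^h$.
\item[Step 2] For $1\le i\le\ell$, output
$\lceil\frac12\dim\tilde H_{k-i}(S^h)\rceil$.
\end{description}
\end{algorithm}

\medskip
\noindent{\sc Proof of Correctness:}
Over $\re$, combine Proposition~\ref{prop:affine} with the correctness of
Algorithm~\ref{alg:forms}. Section~\ref{subsec:parameters} extends the
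conclusion to every real closed field.
\qed

\medskip
\noindent{\sc Complexity Analysis:}
We have added one parameter and one polynomial. Since
$\sum_{j\le\ell+2}\binom{s+1}{j}\le2\sum_{j\le\ell+2}\binom sj$, the
analysis of Algorithm~\ref{alg:forms} gives the complexity
\eqref{eqn:complexity} and the bitsize bound
$\tau(sk)^{2^{O(\min(\ell,s))}}$. This proves the Main Result.
\qed

\begin{thebibliography}{99}
\bibitem{Agrachev} A.~A. Agrachev, Topology of quadratic maps and Hessians
of smooth maps, {\em Itogi Nauki i Tekhniki, Algebra. Topologiya.
Geometriya} 26 (1988), 85--124.

\bibitem{AL} A.~Agrachev and A.~Lerario, Systems of quadratic
inequalities, {\em Proc. London Math. Soc.} 105 (2012), 622--660.
arXiv:1012.5731.

\bibitem{Bar93} A.~I. Barvinok, Feasibility testing for systems of real
quadratic equations, {\em Discrete Comput. Geom.} 10 (1993), 1--13.

\bibitem{Bar97} A.~I. Barvinok, On the Betti numbers of semialgebraic sets
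defined by few quadratic inequalities, {\em Math. Z.} 225 (1997),
231--244.

\bibitem{B03a} S.~Basu, Different bounds on the different Betti numbers of
semi-algebraic sets, {\em Discrete Comput. Geom.} 30 (2003), 65--85.

\bibitem{B03b} S.~Basu, Computing the Betti numbers of arrangements via
spectral sequences, {\em J. Comput. System Sci.} 67 (2003), 244--262.

\bibitem{B08} S.~Basu, Computing the top Betti numbers of semi-algebraic
sets defined by quadratic inequalities in polynomial time, {\em Found.
Comput. Math.} 8 (2008), 45--80; errata, 81--95. arXiv:math/0603262.

\bibitem{BPaR} S.~Basu, D.~V. Pasechnik and M.-F. Roy, Computing the Betti
numbers of semi-algebraic sets defined by partly quadratic systems of
polynomials, {\em J. Algebra} 321 (2009), 2206--2229. arXiv:0806.3911.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, {\em Algorithms in Real
Algebraic Geometry}, 2nd ed., Springer, 2006.

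\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, {\em Real Algebraic
Geometry}, Springer, 1998.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, {\em Homotopy Limits,
Completions and Localizations}, Lecture Notes in Math. 304, Springer,
1972.

\bibitem{Bredon} G.~E. Bredon, {\em Sheaf Theory}, 2nd ed., Springer,
1997.

\bibitem{Collins} G.~E. Collins, Quantifier elimination for real closed
fields by cylindrical algebraic decomposition, {\em Lecture Notes in
Comput. Sci.} 33 (1975), 134--183.

\bibitem{DLS} J.~H. Davenport, A.~F. Locatelli and G.~K. Sankaran, Regular
cylindrical algebraic decomposition, {\em J. London Math. Soc.} 101
(2020), 43--59. arXiv:1803.04029.

\bibitem{GP} D.~Grigoriev and D.~V. Pasechnik, Polynomial-time computing
over quadratic maps I: sampling in real algebraic sets, {\em Comput.
Complexity} 14 (2005), 20--52. arXiv:cs/0403008.

\bibitem{Lanczos} C.~Lanczos, An iteration method for the solution of the
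eigenvalue problem of linear differential and integral operators, {\em J.
Res. Nat. Bur. Standards} 45 (1950), 255--282.

\bibitem{Massey} W.~S. Massey, {\em A Basic Course in Algebraic Topology},
Springer, 1991.

\bibitem{SS} J.~T. Schwartz and M.~Sharir, On the ``piano movers'' problem
II. General techniques for computing topological properties of real
algebraic manifolds, {\em Adv. in Appl. Math.} 4 (1983), 298--351.
\end{thebibliography}
\end{document}
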